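\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\git}{\mathbin{/\mkern-6mu/}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
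\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Singular Lagrangians and the multiplicities of wobbly components of the nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Higgs bundles of rank $n\geq 3$ on a curve of genus at least two, we compute the multiplicity of every component of the global nilpotent cone whose general member has Jordan type $(n-1,1)$ at all points of the curve. The answer is a sum of two truncated binomial series. In rank three this covers the components that contain no very stable Higgs bundle, where the formula of Hausel and Hitchin does not apply, and so completes the list of multiplicities in that rank. The computation takes place at a decomposable $\C^*$-fixed point.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq 2$ with canonical bundle $K$. The Hitchin map $h$ sends a Higgs bundle $(E,\Phi)$ of rank $n$ and degree $d$ to the characteristic polynomial of $\Phi$. Its general fibre is an abelian variety. Its fibre over the origin, the \emph{global nilpotent cone} $\cN$, is Lagrangian \cite{Lau88}, but it is neither irreducible nor reduced. It defines a cycle
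\[
[\cN]=\sum_Z m_Z\,[Z],
\]
where $Z$ runs over the irreducible components. The multiplicities $m_Z$ record how the abelian varieties degenerate. They are also the coefficients of the characteristic cycle of the Hecke eigensheaves of Beilinson and Drinfeld \cite{BD}.

The multiplicity is understood when $Z$ contains a \emph{very stable} point, that is, a stable $\C^*$-fixed point whose upward flow contains no other nilpotent Higgs bundle. Hausel and Hitchin \cite{HH22} showed that such an upward flow is finite over the Hitchin base, of degree $m_Z$. Hence
\begin{equation}\label{eq:HH}
m_Z=\frac{\text{product of the weights on the Hitchin base}}{\text{product of the weights on the upward flow}}.
\end{equation}
For the component $\Phi=0$ this is $\prod_{j=2}^n j^{(2j-1)(g-1)}$, a number that goes back to \cite{Lau88,BNR89}. For the component through a stable chain of line bundles whose $i$-th map has $k_i$ zeros, all simple and distinct, it is $\prod_i\binom{n}{i}^{k_i}$. These two cases exhaust rank two, which had been treated in \cite{HT03,Hit19}.

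From rank three on there are \emph{wobbly} components, which contain no very stable point. They were detected in \cite{HH22} among the fixed loci of types $(1,2)$ and $(2,1)$, where the right side of \eqref{eq:HH} can fail to be an integer. Further examples are given in \cite{PN23}. Bai and Fang \cite{BF26} recently proved that no component is reduced when $n\geq2$ is prime to $d$, and they describe the determination of the multiplicities as wide open. To our knowledge, the multiplicity of no wobbly component has been computed. In this article we find it for all those of rank three, as part of a formula that holds in every rank.

Let $n\geq 3$. We call $(E,\Phi)$ \emph{subregular} if $\Phi$ is nilpotent with Jordan blocks of sizes $n-1$ and $1$ at every point of $X$. The image of $\Phi^{n-2}$ then determines a line subbundle $L\subset\ker\Phi$, and $M=\ker\Phi/L$ is a line bundle. Put
\begin{equation}\label{eq:pq}
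p=\deg M-\deg L+g-1,\qquad q=2(n-1)(g-1)-p .
\end{equation}
The values of $p$ that occur are the integers congruent to $d-g+1$ modulo $n$. Let $Z_p$ be the closure of the locus of subregular Higgs bundles with invariant $p$, in the stack of all Higgs bundles.

\begin{theorem}\label{thm:main}
$Z_p$ is an irreducible component of $\cN$. If $p$ and $q$ are positive, then
\begin{equation}\label{eq:main}
m_{Z_p}=n^{g-1}\left[\;\sum_{j=0}^{p-1}\binom{q+j-1}{j}\,n^{p-j}+\sum_{j=0}^{q-1}\binom{p+j-1}{j}\,n^{q-j}\right].
\end{equation}
Otherwise $m_{Z_p}=n^{(2n-1)(g-1)}(n-1)^{-\min(p,q)}$.
\end{theorem}

Together with the very stable cases recalled above, this settles rank three.

\begin{corollary}\label{cor:rank3}
Let $Z$ be a component of the nilpotent cone in the moduli space of stable Higgs bundles of rank three and any degree, and let $(E,\Phi)$ be a general point of $Z$.
\begin{enumerate}[label=(\roman*)]
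\item If $\Phi=0$, then $m_Z=2^{3g-3}\,3^{5g-5}$.
\item If $\Phi\neq0$ and $\Phi^2=0$, then $(E,\Phi)$ is subregular, and $m_Z$ is given by Theorem \ref{thm:main} with $n=3$.
\item If $\Phi^2\neq0$ vanishes on a divisor of degree $k$, then $m_Z=3^k$.
\end{enumerate}
\end{corollary}

For example, in genus two and degree one there are six components \cite{Got94}, and their multiplicities are
\[
1944,\quad 243,\quad 126,\quad 27,\quad 9,\quad 3 .
\]
The wobbly one has multiplicity $126=2\cdot3^2\cdot7$. Thus a multiplicity can have a prime factor larger than the rank, which never happens in \eqref{eq:HH}.

The proof uses the singular Lagrangians introduced by Kwong \cite{Kwo25} in his study of conformal limits. Extending the slice of Collier and Wentworth \cite{CW19}, he attached to a strictly polystable fixed point a part of its upward flow, the \emph{central locus}, which is parametrized by an affine GIT quotient. We use the fixed points $F_0$ that are the direct sum of a line bundle and a twisted uniformizing Higgs bundle of rank $n-1$. Their central loci behave like very stable upward flows.

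\begin{theorem}\label{thm:central}
Let $F_0$ be general among such sums with trivial determinant and both summands of degree zero, and let $p=(n-1)(g-1)$. Then the affine quotient parametrizing its central locus is finite over the $\mathrm{SL}(n,\C)$ Hitchin base, of degree $n^g\binom{2p-2}{p-1}$. The central locus is closed and meets the nilpotent cone only at $[F_0]$.
\end{theorem}

When the degrees of the summands are allowed to vary, such a point $F_0$ lies on each $Z_p$. It is fixed by a torus of rank two, so the ratio \eqref{eq:HH} becomes a rational function of one variable,
\begin{equation}\label{eq:R}
R(s)=\frac{n^{(2n-1)(g-1)}}{s^{p}\,(n-s)^{q}} .
\end{equation}
This function is the constant $m_{Z_p}$ plus a contribution from each of the other branches of $\cN$ through $F_0$. We never need to identify those branches. The calculation behind Theorem \ref{thm:central} separates them into two families, one for each of the poles $s=0$ and $s=n$. The isotropy of $\cN$ forces the contribution of the first family to vanish at $s=1$, and that of the second at $s=n-1$. Partial fractions then determine the constant.

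We add two comments on scope. First, the multiplicities are the same for fixed determinant, because the moduli space of stable Higgs bundles is an \'etale quotient of the product of its fixed determinant version with $T^*\mathrm{Jac}(X)$. Second, the general problem remains open for $n\geq4$. We do not treat wobbly components of other Jordan types, nor those whose Jordan type is $(n-1,1)$ generically but jumps at finitely many points.

Section \ref{sec:prelim} recalls the nilpotent cone, its Kuranishi model, and the facts about equivariant classes that we need. Section \ref{sec:central} describes the model at $F_0$ and proves Theorem \ref{thm:central}. Section \ref{sec:mult} studies the branches through $F_0$ and proves Theorem \ref{thm:main} and Corollary \ref{cor:rank3}.

\section{Kuranishi local model of the nilpotent cone}\label{sec:prelim}

The material in this section is standard. We first state Laumon's theorem in the form we use. We then present the nilpotent cone, near a point fixed by a torus, as an invariant complete intersection in a linear representation. Finally we record three properties of the equivariant classes of its branches.

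\subsection{The nilpotent cone}

Let $\cM$ be the stack of Higgs bundles of rank $n$ and degree $d$. The coefficients of $\det(y-\Phi)$ define
\[
h:\cM\to\cA=\bigoplus_{j=1}^nH^0(K^j),\qquad \dim\cA=n^2(g-1)+1 ,
\]
and $\cN$ is the scheme-theoretic fibre $h^{-1}(0)$. The multiplicity $m_Z$ is the length of the local ring of $\cN$ at the generic point of $Z$, computed in any smooth chart. The stable locus of $\cM$ is a $\mathbb{G}_m$-gerbe over the stable moduli space. So when $Z$ contains stable points, $m_Z$ is also the multiplicity in that space.

Fix the underlying smooth bundle, and regard a Higgs bundle as a pair $(\dbar_E,\Phi)$. The affine space of all pairs is modelled on
$C^1=\Omega^{0,1}(\End E)\oplus\Omega^{1,0}(\End E)$
and carries the holomorphic symplectic form
\[
\Omega\big((\beta_1,\varphi_1),(\beta_2,\varphi_2)\big)=\int_X\tr(\varphi_1\wedge\beta_2-\varphi_2\wedge\beta_1).
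\]
Laumon's theorem that $\cN$ is Lagrangian has the following content.

\begin{theorem}[\cite{Lau88}, see also \cite{Gin01}]\label{thm:laumon}
The stack $\cN$ has pure dimension $n^2(g-1)$. The form $\Omega$ pulls back to zero on any complex manifold parametrizing a holomorphic family of nilpotent Higgs bundles.
\end{theorem}

\subsection{The local model with a torus action}\label{sec:kuranishi}

Let $F_0=(\dbar_0,\Phi_0)$ be a Higgs bundle, not necessarily semistable. Its deformation complex is
\[
C^\bullet:\quad\Omega^0(\End E)\xrightarrow{D''}C^1\xrightarrow{D''}\Omega^{1,1}(\End E),\qquad D''=\dbar_0+\ad\Phi_0 .
\]
Suppose that a compact torus $T$ has a character $\tau$ and a homomorphism $\gamma$ to the holomorphic automorphisms of $(E,\dbar_0)$ such that $\tau\,\gamma\Phi_0\gamma^{-1}=\Phi_0$. Then $T$ acts on $C^\bullet$: we conjugate by $\gamma$, and multiply forms of types $(1,0)$ and $(1,1)$ by $\tau$. The action commutes with $D''$, preserves the bracket, and multiplies $\Omega$ by $\tau$. We let $T$ act on $H^0(K^j)$ by $\tau^j$.

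Choose a $\gamma$-invariant hermitian metric. Let $\Gamma$ and $\Pi$ be the Green operator and the harmonic projection in degree two, and let $\cH^2_0$ be the space of trace-free harmonic forms in that degree. Let $\cH^1\subset\ker D''$ be any $T$-invariant space of representatives of $H^1(C^\bullet)$. On Sobolev completions, the Kuranishi map
\[
\kappa(\beta,\varphi)=(\beta,\varphi)+(D'')^*\Gamma[\beta,\varphi]
\]
is invertible near the origin of $C^1$. For $x$ in a small invariant neighbourhood $U$ of $0$ in $\cH^1$, put $u(x)=(\beta,\varphi)=\kappa^{-1}(x)$. Then $u(x)=x+O(|x|^2)$, and
\[
D''u(x)+[\beta,\varphi]=\Pi[\beta,\varphi]=:\ob(x)\in\cH^2_0 .
\]
The bracket vanishes on forms of pure type, so
\begin{equation}\label{eq:pure}
u(x)=x\ \text{ and }\ \ob(x)=0\qquad\text{if $x$ has type $(0,1)$ or type $(1,0)$.}
\end{equation}
By Kuranishi's theorem, the Higgs bundles $F_0+u(x)$, for $x$ in the complex space $\ob^{-1}(0)$, form a semiuniversal deformation of $F_0$ (see \cite{GM90}, and \cite{Fan22} for Higgs bundles). The representatives need not be harmonic. The gauge fixing uses only that $\cH^1\oplus\im(D'')^*$ is a closed complement of $\im D''$ in $C^1$.

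Let $\tilde h(x)\in\cA$ be the $L^2$ projection of the coefficients of $\det(y-\Phi_0-\varphi)$ to holomorphic sections. We obtain a $T$-equivariant holomorphic map and its zero space,
\[
f=(\ob,\tilde h):U\to\cH^2_0\oplus\cA,\qquad N=f^{-1}(0).
\]
We call the irreducible components of the germ $(N,0)$ its \emph{branches}.

\begin{proposition}\label{prop:ci}
The germ $(N,0)$ has pure dimension $\frac12\dim\cH^1$, and its codimension is $\dim(\cH^2_0\oplus\cA)$. Each branch dominates a component $Z$ of $\cN$ and has multiplicity $m_Z$ in $N$.
\end{proposition}

\begin{proof}
Let $r=\dim H^0(C^\bullet)$. A semiuniversal deformation is the analytic germ of a smooth chart of $\cM$ of relative dimension $r$, and $N$ is the preimage of $\cN$ in this chart. This gives the last assertion. By Theorem \ref{thm:laumon} it also gives $\dim N=n^2(g-1)+r$. Riemann--Roch and Serre duality yield $\dim\cH^1=2n^2(g-1)+2r$ and $\dim\cH^2_0=r-1$, and the first assertion follows.
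\end{proof}

\subsection{Equivariant classes in linear representations}

Let $T$ act linearly on a complex vector space $H$, and let $U\subset H$ be an invariant convex open neighbourhood of $0$. Then $H^*_T(U;\Q)$ is the ring of polynomials in the weights of $T$. A closed invariant analytic subset $Y\subset U$ of pure codimension $c$ has a fundamental class in $H^{2c}_T(U,U\setminus Y)$. Its image $[Y]\in H^{2c}_T(U)$ is a homogeneous polynomial of degree $c$, which depends only on the germ of $Y$ at $0$. Up to normalization, this is the equivariant multiplicity of \cite{Ros89}. We write $e(H')$ for the product of the weights of a representation $H'$.

\begin{lemma}\label{lem:classes}
\begin{enumerate}[label=(\roman*)]
\item Let $f:U\to H'$ be holomorphic and equivariant. If $f^{-1}(0)$ has codimension $\dim H'$ and cycle $\sum m_YY$, then $\sum m_Y[Y]=e(H')$. In particular, a subrepresentation $V\subset H$ has class $e(H/V)$.
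\item If $W'\subset W\subset H$ are subrepresentations and $Y\cap W\subset W'$, then $e(W/W')$ divides $[Y]$.
\item If a circle in $T$ fixes a point of $U\setminus Y$, then $[Y]$ vanishes on the Lie algebra of that circle.
\end{enumerate}
\end{lemma}

\begin{proof}
The pullback by $f$ of the Thom class of $H'$ is the fundamental class of the cycle $f^{-1}(0)$. This proves (i).

For (ii), restrict the fundamental class of $Y$ to $U\cap W$. The result is supported on $W'$, so by the Thom isomorphism it is a multiple of the Thom class of $W/W'$.

For (iii), restriction to a fixed point identifies $H^*_{S^1}(U)$ with the equivariant cohomology of a point. A class supported on $Y$ restricts to zero at a point outside $Y$.
\end{proof}

\section{The central locus}\label{sec:central}

We now specialize to the decomposable points of $Z_p$. After describing the subregular locus, we compute the torus weights on the deformation complex at such a point. The positive weight directions form an explicit family of Higgs fields, and we find its nilpotent members (Proposition \ref{prop:axes}). Theorem \ref{thm:central} follows from this.

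\subsection{Subregular Higgs bundles}

Given line bundles $L$ and $M$, put $L_i=L\otimes K^{i-1}$ and
\[
E=L_1\oplus\cdots\oplus L_{n-1}\oplus M .
\]
Let $\Phi_0$ be the tautological isomorphism $L_{i+1}\to L_i\otimes K$ for $1\leq i\leq n-2$, and zero on $L_1$ and $M$. We call $F_0=(E,\Phi_0)$ a \emph{split point}. It is subregular, and $L$ and $M$ are the line bundles appearing in \eqref{eq:pq}. Define
\[
P=\Hom(L_1,M)\otimes K,\qquad Q=\Hom(M,L_{n-1})\otimes K .
\]
Then $P\otimes Q=K^n$, and Riemann--Roch gives $\chi(P)=p$ and $\chi(Q)=q$.

The centralizer $\fz=\ker(\ad\Phi_0)\subset\End E$ is the direct sum
\begin{equation}\label{eq:centralizer}
\fz=\End(M)\oplus\bigoplus_{j=1}^{n-1}K^{1-j}\oplus\Hom(M,L_1)\oplus\Hom(L_{n-1},M).
\end{equation}
Here $K^{1-j}$ is embedded in $\End(\bigoplus L_i)$ by means of $\Phi_0^{j-1}$.

\begin{lemma}\label{lem:irreducible}
Subregular Higgs bundles of degree $d$ with invariant $p$ exist if and only if $p\equiv d-g+1 \pmod n$. They form an irreducible locus. It contains split points whose line bundle $P$ is any prescribed element of $\mathrm{Pic}^{p+g-1}(X)$.
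\end{lemma}

\begin{proof}
A Higgs field of constant Jordan type can be put in Jordan form locally on $X$. Subregular Higgs bundles are therefore the torsors under the sheaf of groups $\fz^\times$ of a split point. By \eqref{eq:centralizer}, this group is an extension of $\mathbb{G}_m^2$, acting on $L$ and $M$, by a unipotent group filtered by line bundles. On a curve, a torsor always lifts through an extension by a line bundle, and $H^1$ of that line bundle acts transitively on the lifts. So the torsors with given $\deg L$ and $\deg M$ form an irreducible family, and it contains every split point with these degrees. Finally,
\[
d=n\deg L+p+\big((n-1)(n-2)-1\big)(g-1).
\]
This gives the congruence, and it shows that $d$ and $p$ determine $\deg L$ and $\deg M$.
\end{proof}

\subsection{The deformation complex at a split point}\label{sec:weights}

Let $T=S^1\times S^1$, with coordinates $(\sigma,\tau)$ and corresponding weights $s$ and $t$. Let $\gamma$ act by $\tau^i$ on $L_i$ and by $\sigma$ on $M$. Then $\tau\,\gamma\Phi_0\gamma^{-1}=\Phi_0$, so Section \ref{sec:kuranishi} applies. Consider the subbundle
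\[
\fs=\Big(\End(M)\oplus\bigoplus_{j=1}^{n-1}\Hom(L_1,L_j)\oplus\Hom(L_1,M)\oplus\Hom(M,L_{n-1})\Big)\otimes K
\]
of $\End E\otimes K$. The trace pairing $\fz\times\fs\to K$ is perfect, and it matches the summands row by row in the following table. The weights are those of $T$ on $\Omega^{0,1}(\fz)$ and on sections of $\fs$.
\[
\begin{array}{c|c||c|c|c}
\text{summand of }\fz&\text{weight}&\text{summand of }\fs&\text{weight}&\text{section}\\ \hline
\cO&0&K&t&\omega\\
K^{1-j}\quad(1\leq j\leq n-1)&(1-j)t&K^j&jt&a_j\\
P^{-1}\otimes K&t-s&P&s&c\\
Q^{-1}\otimes K&s-(n-1)t&Q&nt-s&b
\end{array}
\]
The image of $\ad\Phi_0$ is the annihilator of $\fz$, so $\fs$ is a complement to it. Hence the subcomplex $\fz\xrightarrow{0}\fs$ of $\End E\to\End E\otimes K$ has the same hypercohomology as the whole complex. We may therefore take
\[
\cH^1=V\oplus W,\qquad W=H^0(\fs),
\]
where $V\subset\Omega^{0,1}(\fz)$ is an invariant space of representatives of $H^1(\fz)$. Also $H^2(C^\bullet)=H^1(\fs)$. The form $\Omega$ restricts to the Serre duality pairing between $W$ and $V$. We write $w=(\omega,a_1,\dots,a_{n-1},c,b)$ for an element of $W$, and put
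\[
W_P=H^0(P),\qquad W_Q=H^0(Q).
\]

\begin{lemma}\label{lem:ratio}
$Z_p$ is a component of $\cN$, and $V$ is a branch of $N$ of multiplicity $m_{Z_p}$. Moreover, with $R$ as in \eqref{eq:R},
\[
\frac{e(\cH^2_0\oplus\cA)}{e(W)}\bigg|_{t=1}=R(s).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pure}, a small $v\in V$ gives the Higgs bundle $(\dbar_0+v,\Phi_0)$, which is subregular with invariant $p$. Since $\dim V=\frac12\dim\cH^1$, Proposition \ref{prop:ci} shows that $V$ is a branch. The component of $\cN$ that it dominates lies in $Z_p$. It equals $Z_p$, because $Z_p$ is irreducible by Lemma \ref{lem:irreducible}.

As a representation, $\cH^2_0$ is the sum of $H^1(P)$, $H^1(Q)$ and a line of weight $t$. In the ratio, the spaces $H^0(K^j)$ with $j<n$ cancel, and the factors of weight $t$ become $1$. The space $H^0(K^n)$ contributes $n^{(2n-1)(g-1)}$. The bundles $P$ and $Q$ contribute $s^{-\chi(P)}$ and $(n-s)^{-\chi(Q)}$.
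\end{proof}

\subsection{Nilpotent points of the central locus}

By \eqref{eq:pure}, the point $w\in W$ corresponds to the Higgs bundle $(\dbar_0,\Phi_0+w)$. This family is a global form of the subregular Slodowy slice (compare \cite{CS21}). Expanding the determinant gives
\begin{equation}\label{eq:charpoly}
\det(y-\Phi_0-w)=(y-\omega)\big(y^{n-1}-a_1y^{n-2}-\cdots-a_{n-1}\big)-bc .
\end{equation}

Let $\Theta\subset\mathrm{Pic}^{p+g-1}(X)$ be the set of line bundles $\cO(D)$ such that $0\leq D\leq nD'$ for some $D'\in|K|$. Each $D'$ allows only finitely many $D$, and $\dim|K|=g-1$. So $\Theta$ is a proper closed subset. \emph{From now on we assume that $P\notin\Theta$}, as Lemma \ref{lem:irreducible} permits.

\begin{proposition}\label{prop:axes}
The Higgs field $\Phi_0+w$ is nilpotent if and only if $w\in W_P\cup W_Q$.
\end{proposition}

\begin{proof}
If $w\in W_P\cup W_Q$, then \eqref{eq:charpoly} equals $y^n$. Conversely, suppose that it equals $y^n$. Substituting $y=\omega$ gives $bc=-\omega^n$. If $\omega\neq0$, then $c$ is a nonzero section of $P$ with $\Div c\leq n\Div\omega$, which contradicts $P\notin\Theta$. So $\omega=0$ and $bc=0$. Hence $b=0$ or $c=0$, and \eqref{eq:charpoly} shows that all the $a_j$ vanish.
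\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:central}]
Here $\deg L=-(n-2)(g-1)$ and $M=(\bigotimes L_i)^{-1}$, so that $p=q=(n-1)(g-1)$. The bundle $P$ is $L^{-n}$ times a fixed power of $K$. For general $L$ we therefore have $P\notin\Theta$ and $h^0(P)=h^0(Q)=p$.

The grading used in \cite{Kwo25} places $M$ together with $L_{n-1}$, which means $s=(n-1)t$. For this grading the positive part of $\cH^1$ is $W$. Proceeding weight by weight, gauge transformations of positive weight carry the slice $S_+$ of \cite{Kwo25} to the trace-free part $W^0=\{a_1=-\omega\}$ of $W$, and conversely. Thus the central locus is parametrized by $W^0\git\C^*$, where $\C^*$ scales $b$ and $c$ inversely. This quotient is the product of
\[
H^0(K)\oplus\bigoplus_{j=2}^{n-1}H^0(K^j)
\]
with the cone of tensors $b\otimes c$. The cone has dimension $2p-1$ and degree $\binom{2p-2}{p-1}$, and its coordinates have weight $n$.

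The Hitchin map on the quotient is homogeneous for positive weights. By Proposition \ref{prop:axes} its zero fibre is the vertex, so it is finite. Its degree is the ratio of the two Hilbert series evaluated at $1$, namely
\[
\binom{2p-2}{p-1}\,n^{(2n-1)(g-1)-(2p-1)}=n^g\binom{2p-2}{p-1}.
\]
The map from the quotient to the moduli space is then finite as well, so its image is closed.
\end{proof}

\section{Multiplicities}\label{sec:mult}

We keep the split point $F_0$, with $p$ arbitrary. Lemmas \ref{lem:classes}(i) and \ref{lem:ratio}, together with Proposition \ref{prop:ci}, give the identity
\begin{equation}\label{eq:identity}
R(s)=m_{Z_p}+\sum_{Y\neq V}m_Y\,\epsilon_Y(s),\qquad \epsilon_Y(s)=\frac{[Y]}{e(W)}\bigg|_{t=1},
\end{equation}
where $Y$ runs over the branches of $N$. In the first subsection we show that each $\epsilon_Y$ has at most one pole, and has a zero determined by the position of that pole. In the second we solve \eqref{eq:identity} for $m_{Z_p}$. The last treats rank three.

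\subsection{The branches through a split point}

Fix an invariant inner product for which the summands in the table of Section \ref{sec:weights} are orthogonal, and take
\[
U=\{(v,w)\in V\oplus W:\ |v|<2\delta,\ |w|<2\delta\}.
\]
Since $T$ is connected, it preserves each branch, and the ideal of each branch is generated by finitely many eigenfunctions. For small $\delta$ we may therefore represent every branch $Y\neq V$ by a closed invariant analytic subset of $U$ that lies in $N$ and in which $Y\setminus V$ is dense.

For $\ell\in\{1,n-1\}$, let $\lambda_\ell$ be the circle $\sigma=\tau^\ell$ in $T$. We use the same letter for the resulting linear action of $\C^*$. The table shows the following.
\begin{equation}\label{eq:signs}
\begin{gathered}
\text{The weights of $\lambda_\ell$ are $\leq0$ on $V$ and $\geq1$ on $W$.}\\
\text{$W_P$ has weight one for $\lambda_1$, and $W_Q$ has weight one for $\lambda_{n-1}$.}
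\end{gathered}
\end{equation}
These two circles correspond to the two extreme good gradings of the subregular nilpotent, in the sense of \cite{EK05}. Let $V^\ell\subset V$ be the subspace fixed by $\lambda_\ell$.

Our first lemma adapts Laumon's argument that a general vector bundle is very stable \cite{Lau88}.

\begin{lemma}\label{lem:weightone}
Let $\delta$ be small. For almost every $v\in V^\ell\cap U$, each $w\in W$ with $(v,w)\in N$ has zero component in $\lambda_\ell$-weight one.
\end{lemma}

\begin{proof}
Let $W_1\subset W$ be the subspace of weight one, and let $w_1$ be the component of $w$ in it. Since $\Omega$ pairs weight $j$ only with weight $1-j$, it pairs $W_1$ perfectly with $V^\ell$.

Restrict $u$ to $U\cap(V^\ell\oplus W)$, and decompose it as $\sum_ju_j$ according to the weights on $C^1$. Then $u_j$ is homogeneous of degree $j$ in coordinates whose weights are non-negative. It follows that
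\[
u_j=0\ \ (j<0),\qquad u_0(v,w)=u(v,0)=v,\qquad u_1(v,w)=B(v)w_1,
\]
where $B(v):W_1\to C^1$ is linear and $B(0)$ is the inclusion. For small $\delta$, the pairing $(w_1,\dot v)\mapsto\Omega(B(v)w_1,\dot v)$ on $W_1\times V^\ell$ is perfect for all $|v|<2\delta$.

Stratify $N\cap(V^\ell\oplus W)$ by its iterated singular loci. This gives countably many complex manifolds, each invariant under the circle. By Sard's theorem, almost every $v$ is a regular value of the projection of every stratum to $V^\ell$. Let $(v,w)$ be a point of a stratum lying over such a value, and let $\dot v\in V^\ell$. Then $\dot v$ lifts to a tangent vector $\dot x$ of the stratum. The generator $\xi$ of $\lambda_\ell$ is also tangent to the stratum. We have
\[
du(\xi)=\sum_{j\geq1}j\,u_j(v,w),\qquad du(\dot x)=\dot v+(\text{terms of weight}\geq1).
\]
The stratum parametrizes nilpotent Higgs bundles, so Theorem \ref{thm:laumon} gives
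\[
0=\Omega\big(du(\xi),du(\dot x)\big)=\Omega\big(B(v)w_1,\dot v\big).
\]
As $\dot v$ is arbitrary, $w_1=0$.
\end{proof}

The main step is that no branch can reach both of the subspaces in Proposition \ref{prop:axes}.

\begin{proposition}\label{prop:dichotomy}
Every branch $Y\neq V$ satisfies one of the following.
\begin{enumerate}
\item[(P)] $Y\cap W\subset W_P$, and $\lambda_1$ fixes a point of $U\setminus Y$.
\item[(Q)] $Y\cap W\subset W_Q$, and $\lambda_{n-1}$ fixes a point of $U\setminus Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\ell$, and write $\lambda=\lambda_\ell$. Let $x\in Y$. By \eqref{eq:signs}, the set of $z\in\C^*$ with $\lambda(z)x\in U$ is an annulus. It contains the unit circle, which is mapped into $Y$. By the identity theorem,
\begin{equation}\label{eq:flow}
x\in Y\ \text{ and }\ \lambda(z)x\in U\quad\Longrightarrow\quad\lambda(z)x\in Y .
\end{equation}
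For $0\neq w\in W$, let $\hat w$ be the unique point $\lambda(r)w$, with $r>0$, that has norm $\delta$. It depends continuously on $w$.

We claim the following. Suppose that $(v_i,w_i)\in Y\setminus V$ converges to $(v,0)$, where $v\in V^\ell\cap U$. Then
\begin{equation}\label{eq:limit}
(v,w')\in Y\quad\text{for every accumulation point $w'$ of the sequence $\hat w_i$.}
\end{equation}
Indeed, write $\hat w_i=\lambda(r_i)w_i$. For large $i$ we have $r_i\geq1$, so $\lambda(r_i)$ does not increase norms on $V$. Hence $(\lambda(r_i)v_i,\hat w_i)$ lies in $U$, and it lies in $Y$ by \eqref{eq:flow}. Also $|\lambda(r_i)v_i-v|\leq|v_i-v|\to0$. Since $Y$ is closed, the claim follows. Accumulation points exist because the sphere is compact. Taking $v=0$, we see in particular that $Y\cap W\neq\{0\}$.

For $w=(\omega,a_1,\dots,a_{n-1},c,b)$, put $\mu(w)=|c|-|b|$. By Proposition \ref{prop:axes}, $\mu=\pm\delta$ at every point of $Y\cap W$ of norm $\delta$. So \eqref{eq:limit} with $v=0$ shows that
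\[
|\mu(\hat w)|\geq\delta/2\qquad\text{for all }(v,w)\in Y'\setminus V,
\]
where $Y'$ is a sufficiently small open neighbourhood of $0$ in $Y$. The germ $(Y,0)$ is irreducible, so we may choose $Y'$ with $Y'\setminus V$ connected. Then $\mu(\hat w)$ has a constant sign on $Y'\setminus V$.

Every nonzero $w\in Y\cap W$ is carried into $Y'$ by $\lambda(r)$ for small $r$. It follows that $Y\cap W\subset W_P$ if the sign is positive, and $Y\cap W\subset W_Q$ if it is negative. Since $Y\cap W\neq\{0\}$, the sign is determined by $Y\cap W$. It is therefore the same for $\ell=1$ and for $\ell=n-1$.

Suppose that the sign is positive, and take $\ell=1$. Let $v\in Y'\cap V^1$, and approximate $(v,0)$ by points of $Y'\setminus V$. By \eqref{eq:limit} there is a point $(v,w')\in Y$ with $\mu(w')\geq\delta/2$. The component of $w'$ in $W_P$ is then nonzero, and it has weight one by \eqref{eq:signs}. Lemma \ref{lem:weightone} now shows that $Y'\cap V^1$ has measure zero in $V^1$. So some point of $V^1$ near $0$ lies outside $Y$, and (P) holds. If the sign is negative, the same argument with $\ell=n-1$ and $W_Q$ gives (Q).
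\end{proof}

\begin{corollary}\label{cor:poles}
In case (P), $\epsilon_Y$ is a polynomial in $1/s$, and $\epsilon_Y(1)=0$. In case (Q), $\epsilon_Y$ is a polynomial in $1/(n-s)$, and $\epsilon_Y(n-1)=0$.
\end{corollary}

\begin{proof}
The class $[Y]$ has degree $\dim W$. In case (P), Lemma \ref{lem:classes}(ii) gives $[Y]=e(W/W_P)\,G(s,t)$, where $G$ is homogeneous of degree $h^0(P)$. Hence $\epsilon_Y=G(s,1)/s^{h^0(P)}$, which is a polynomial in $1/s$. By Lemma \ref{lem:classes}(iii), $[Y]$ vanishes at $s=t=1$. By \eqref{eq:signs}, $e(W)$ does not vanish there. So $\epsilon_Y(1)=0$. Case (Q) is the same, with $nt-s$ in place of $s$.
\end{proof}

\subsection{The formula}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We know from Lemma \ref{lem:ratio} that $Z_p$ is a component. Grouping the terms of \eqref{eq:identity} according to Corollary \ref{cor:poles}, we obtain
\[
R(s)=m_{Z_p}+A_0(s)+A_n(s),
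\]
where
\[
A_0\in\Q\big[\tfrac1s\big],\quad A_0(1)=0,\qquad\quad A_n\in\Q\big[\tfrac1{n-s}\big],\quad A_n(n-1)=0 .
\]
Let $R_0$ and $R_n$ be the polar parts of $R$ at $s=0$ and $s=n$. Since $p+q>0$, the function $R$ vanishes at infinity, so $R=R_0+R_n$. The difference $A_0-R_0$ is a polynomial in $1/s$ with no pole at $0$, hence a constant. Thus $A_0=R_0-R_0(1)$. Likewise $A_n=R_n-R_n(n-1)$. Therefore
\begin{equation}\label{eq:polar}
m_{Z_p}=R_0(1)+R_n(n-1).
\end{equation}

If $p\leq0$, then $R_0=0$, and \eqref{eq:polar} equals $R(n-1)=n^{(2n-1)(g-1)}(n-1)^{-p}$. The case $q\leq0$ is symmetric.

Suppose that $p,q>0$. We have $(2n-1)(g-1)=p+q+g-1$. Expanding $(n-s)^{-q}$ at $s=0$ gives
\[
R_0(s)=n^{g-1}\sum_{j=0}^{p-1}\binom{q+j-1}{j}\,n^{p-j}s^{j-p}.
\]
The expression for $R_n$ is obtained by exchanging $p$ with $q$ and $s$ with $n-s$. Substituting both in \eqref{eq:polar} gives \eqref{eq:main}.
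\end{proof}

\begin{remark}
The proof does not use the multiplicities of the other branches, and these provide a consistency check. Let $n=3$, $g=2$ and $p=q=2$, so that $m_{Z_p}=90$. Then $R_0=27s^{-2}+18s^{-1}$, and
\[
A_0=27z^2+8\cdot9\,z,\qquad z=\frac{1-s}{s}.
\]
Here $z$ is the weight of $W_P^*\subset V$ divided by the weight of $W_P$. For $0\neq c\in W_P$, the Higgs field $\Phi_0+c$ is a chain of three line bundles. A general member of the pencil $W_P$ has three simple zeros, and its chain lies on a component of multiplicity $27$. By Riemann--Hurwitz, eight members have a double zero. Their chains also lie on a component with $k=2$, of multiplicity $9$.
\end{remark}

\subsection{Rank three}

\begin{proof}[Proof of Corollary \ref{cor:rank3}]
Part (i) is \eqref{eq:HH} at a very stable vector bundle, and such bundles exist by \cite{Lau88}.

In case (iii), the only proper nonzero $\Phi$-invariant subbundles are $\ker\Phi$ and $\ker\Phi^2$. The graded Higgs bundle of this flag is therefore a stable chain of three line bundles, and $Z$ is the component attached to the corresponding fixed locus. The two maps of the chain have $k$ zeros in total. Since $\binom31=\binom32=3$, the formula of \cite{HH22} for chains gives $m_Z=3^k$.

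In case (ii), let $D$ be the divisor on which $\Phi$ vanishes, and let $k=\deg D$. As a field with values in $K(-D)$, $\Phi$ has Jordan type $(2,1)$ everywhere. For fixed $D$, such pairs are the torsors under a centralizer group, as in Lemma \ref{lem:irreducible}. By \eqref{eq:centralizer} with $K(-D)$ in place of $K$, its Lie algebra bundle has rank $5$ and degree $-2(2g-2-k)$. The dimension of the stack of torsors is minus the Euler characteristic of this bundle. Letting $D$ vary, we obtain a locus of dimension
\[
k+5(g-1)+2(2g-2-k)=9(g-1)-k .
\]
By Theorem \ref{thm:laumon}, $k=0$ at a general point of a component. That point is then subregular, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
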